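\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\DontPrintSemicolon
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tO}{\widetilde{O}}

\title{Simple Algorithms for the Cut Hierarchy and Graph Arboricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cen, Fleischmann, Li, Li and Panigrahi (2025) reduced the cut hierarchy of a graph with polynomially bounded weights to $\tO(n)$ maximum flows. They also reduced its arboricity to logarithmically many maximum flows and directed global minimum cuts. We give short proofs of both theorems, for arbitrary integer weights, with deterministic reductions and smaller networks.

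The analysis of the hierarchy algorithm uses only edge counting and the max-flow min-cut theorem. It rests on one observation: given two levels of the hierarchy, with $p$ and $q>p$ sides, any level between them can be found with $q-p$ maximum flows.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple undirected graph with $n$ vertices, $m$ edges and weights $c_e\in\{1,\dots,C\}$. Its \emph{arboricity} is the least number of forests that together contain each edge $e$ exactly $c_e$ times. Gabow~\cite{Gab95} computed it in $\tO(mn)$ time.\footnote{The notation $\tO$ omits factors polylogarithmic in $n$. Bounds that do not mention $C$ assume $C\le\mathrm{poly}(n)$.} Cen, Fleischmann, Li, Li and Panigrahi~\cite{CFL} reduced the problem to maximum flow and directed global minimum cut. Their reduction gave $\sqrt n\,m^{1+o(1)}$ time with the directed cut algorithm of~\cite{CLN}, and now gives $m^{1+o(1)}$ time with that of~\cite{FLSW}.

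The \emph{cut hierarchy} carries more information. A \emph{multiway cut} is a partition $\cP$ of the vertices into at least two \emph{sides}. Its \emph{ratio} is $d(\cP)/(|\cP|-1)$, where $d(\cP)$ is the weight of the edges between different sides. The least ratio is the \emph{strength} of the graph. To obtain the hierarchy, split $G$ along a min-ratio cut with as many sides as possible, and repeat inside each side. An edge that is cut at ratio $\sigma$ has \emph{ideal load} $1/\sigma$ per unit of weight, in the sense of Thorup~\cite{Tho01}.

The hierarchy encodes the classical principal sequence of partitions. Narayanan~\cite{Nar91} computed this sequence with $O(n^2)$ maximum flows, and Kolmogorov~\cite{Kol10} with $n$ parametric maximum flows. Cen et al.~\cite{CFL} gave a randomized algorithm that uses $\tO(n)$ ordinary maximum flows. Recently, Chandrasekaran and Sagar~\cite{CS26} reached randomized $m^{1+o(1)}$ time by adapting the tree sampling method of~\cite{FLSW}.

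\subsection{Our Results}

We give elementary proofs of the two main theorems of~\cite{CFL}. The first concerns the hierarchy.

\begin{theorem}\label{thm:hierarchy}
The cut hierarchy and ideal loads of a connected graph with weights in $\{1,\dots,C\}$ can be computed deterministically with at most $(n-1)\lceil\log_2(n^4C)\rceil$ maximum flow calls and $O(nm\log(nC))$ further time. Each call is on a digraph with at most $n+1$ nodes, $O(m)$ arcs and integer capacities at most $\mathrm{poly}(n,C)$.
\end{theorem}

This implies Theorem~1.1 of~\cite{CFL}, which allows randomization, further logarithmic factors, and networks with $O(m)$ nodes. (A disconnected graph first splits into its components, which can be treated separately.) With the flow algorithm of~\cite{BCK}, we get deterministic $nm^{1+o(1)}$ time. The randomized algorithm of~\cite{CS26} is faster; our aim is a short proof.

\begin{theorem}\label{thm:arboricity}
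The arboricity of a graph with weights in $\{1,\dots,C\}$ can be computed deterministically with $O(\log(nC))$ maximum flow calls, $O(\log(nC))$ directed global minimum cut calls and $O(m\log(nC))$ further time. Each call is on a digraph with at most $n+2$ nodes, $O(m)$ arcs and integer capacities at most $\mathrm{poly}(n,C)$.
\end{theorem}

This implies Theorem~1.2 of~\cite{CFL}, and hence the two randomized running times for arboricity quoted above.

\subsection{Our Techniques}

Stop the recursion that defines the hierarchy at the sets of strength greater than $\lambda$. We call the resulting partition $\cP_\lambda$ a \emph{level}. Levels are sparse: the edges between any $k$ sides of $\cP_\lambda$ weigh at most $\lambda(k-1)$. Moreover, $\cP_\lambda$ is the finest partition with this property. One can therefore find it by growing a sparse graph one vertex at a time, and contracting a suitable set whenever sparsity fails. Each new vertex costs one maximum flow.

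Now suppose that we already know $\cP_a$ and $\cP_b$, where $a\le\lambda\le b$. We may contract the sides of $\cP_b$ at the outset. If we then pick one vertex inside each side of $\cP_a$, \emph{the picked vertices already induce a sparse graph}, so they cost nothing. Only $|\cP_b|-|\cP_a|$ vertices remain to be added. When we bisect the range of $\lambda$, these costs telescope to at most $n-1$ at each depth.

\smallskip\noindent{\bf Relation to earlier proofs.}
The proof in~\cite{CFL} finds the hierarchy sets one at a time, and must pay for each in proportion to its size. This calls for a structure theory of dense cores, size guessing, a verification routine, and a directed cut algorithm built on random sparsification and arborescence packing. None of these is needed here.

The shortest other proof that we can assemble from the literature minimizes the Lagrangian $d(\cP)-\lambda|\cP|$, a problem studied by Cunningham~\cite{Cun85}. For one value of $\lambda$, this takes $n$ maximum flows~\cite{Bar92,BBM00,AIPS}. Placing such an algorithm inside the recursion of~\cite{CS26} also yields $O(n\log(nC))$ flows, so we regard that bound as implicit in earlier work. That route has three parts.
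\begin{enumerate}
\item Submodular uncrossing shows that the finest minimizers are unique and nested~\cite{Nar91}. They must then be identified with the levels of the hierarchy.
\item A further submodularity argument extends a minimizer when a vertex is added~\cite{AIPS}. Ties must be resolved so that the finest minimizer is returned.
\item Minimizers are shown to be compatible with contraction and restriction. One recurses on minors and grafts their hierarchies together~\cite{Nar91,CS26}.
\end{enumerate}
We never minimize the Lagrangian, and we never uncross. Levels are nested by definition, and a minimal counterexample shows that they are sparse. Sparsity alone justifies adding a vertex, ties included. The free initial vertices replace the third part altogether.

Several ingredients are borrowed. The step that adds a vertex and contracts a set is that of Angl\`es d'Auriac, Igl\'oi, Preissmann and Seb\H{o}~\cite{AIPS}, which builds on~\cite{Bar92,BBM00}. Bisection on $\lambda$ is used in~\cite{CS26}. The interplay between strong subgraphs and sparse quotients is classical; see~\cite{CGHL} and~\cite[Lemma~2]{AIPS}. Our network is a variant of those in~\cite{PQ82,PW83}. What we add is the choice of initial vertices and the direct analysis. For arboricity, we keep the residual network idea of~\cite{Gab95,CFL}, and the gain is more modest: there are no edge nodes to create and later shortcut, and the search is over integers.

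\smallskip\noindent{\bf Roadmap.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:structure} proves two lemmas about levels. Theorem~\ref{thm:hierarchy} is proved in Section~\ref{sec:algorithm}, and Theorem~\ref{thm:arboricity} in Section~\ref{sec:arboricity}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and Flows}

We assume that $m\ge1$ and discard isolated vertices, so $n\le 2m$. Arithmetic on $O(\log(nC))$-bit integers takes unit time. We write $c(F)$ for the weight of an edge set $F$, and $E[X]$ for the edges of the induced subgraph $G[X]$. Contraction deletes loops and keeps parallel edges. The graph $G/\cP$ is obtained by contracting every side of a partition $\cP$, and we identify its vertices with those sides. A partition \emph{refines} another if each of its sides lies in a side of the other.

The maximum flow subroutine returns an integral flow. We use the max-flow min-cut theorem and two standard facts that accompany it~\cite{FF62}. First, the residual capacity of an $s$-$t$ cut is its capacity minus the value of the flow. Second, for a maximum flow, the nodes reachable from $s$ in the residual network form the smallest source side of a minimum cut.

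\subsection{Excess and Sparsity}

Fix $\lambda\ge0$. In a weighted graph $H$, the \emph{excess} of a nonempty vertex set $X$ is
\[
f(X)=c(E_H[X])-\lambda(|X|-1).
\]
We call $H$ \emph{$\lambda$-sparse} if no set has positive excess. Suppose that $X$ is divided into nonempty groups $X_1,\dots,X_k$, and that the edges between different groups have weight $w$. Counting edges and vertices gives
\begin{equation}\label{eq:groups}
f(X)=f(X_1)+\dots+f(X_k)+w-\lambda(k-1).
\end{equation}

\subsection{Cut Hierarchy and Its Levels}

Until Section~\ref{sec:arboricity}, $G$ is connected. Let $\sigma(S)$ be the strength of $G[S]$, with $\sigma(S)=\infty$ when $|S|=1$. The hierarchy is a tree of vertex sets with root $V$. The children of a non-singleton set $S$ are the sides of a min-ratio cut of $G[S]$ with the most sides. This is the \emph{canonical} hierarchy of~\cite{CFL}. We fix any such tree; its uniqueness will follow from Section~\ref{sec:structure}.

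For $\lambda\ge0$, the \emph{level} $\cP_\lambda$ is the partition of $V$ into the inclusion-maximal hierarchy sets of strength greater than $\lambda$. By definition, $\cP_b$ refines $\cP_a$ whenever $a\le b$. Also, $\cP_0=\{V\}$, and $\cP_{c(E)}$ is the partition into singletons.

\section{Structure of the Levels}\label{sec:structure}

The first lemma describes a level without reference to the hierarchy.

\begin{lemma}\label{lem:sparse}
The graph $G/\cP_\lambda$ is $\lambda$-sparse, and $\cP_\lambda$ refines every partition $\cQ$ for which $G/\cQ$ is $\lambda$-sparse.
\end{lemma}

\begin{proof}
Suppose that $G/\cP_\lambda$ has a set of positive excess, and let $X$ be an inclusion-minimal one. Then $|X|\ge2$. Let $S$ be the smallest hierarchy set that contains all the sides in $X$. It strictly contains a side of $\cP_\lambda$, so $\sigma(S)\le\lambda$.

The children of $S$ divide $X$ into $k\ge2$ nonempty groups. By minimality, no group has positive excess. So by~\eqref{eq:groups}, the weight between the groups is $w>\lambda(k-1)\ge\sigma(S)(k-1)$. Let $S$ have $r$ children, and merge the $k$ children that contain the groups. This gives a partition $\mathcal R$ of $G[S]$ with
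\[
d(\mathcal R)\le\sigma(S)(r-1)-w<\sigma(S)(r-k)=\sigma(S)(|\mathcal R|-1).
\]
If $|\mathcal R|\ge2$, this contradicts the definition of $\sigma(S)$. If $|\mathcal R|=1$, it says $0<0$.

For the second claim, suppose that $\cQ$ divides a side $T$ of $\cP_\lambda$ into $k\ge2$ pieces. Since $G/\cQ$ is $\lambda$-sparse, the weight between the pieces is at most $\lambda(k-1)$. This contradicts $\sigma(T)>\lambda$.
\end{proof}

Scaling the weights does not change the hierarchy. After a suitable scaling, the integer levels display all of it.

\begin{lemma}\label{lem:integer}
If all weights are multiples of $n^2$, then every hierarchy set is a side of $\cP_\lambda$ for some integer $\lambda\in[0,c(E)]$.
\end{lemma}

\begin{proof}
The root is a side of $\cP_0$. Let $T$ be a child of $S$. If $\sigma(T)\le\sigma(S)$, then replacing $T$ by its own $k\ge2$ children adds $k-1$ sides to the chosen cut of $G[S]$, and adds weight at most $\sigma(S)(k-1)$. The result is a min-ratio cut with more sides, which is impossible.

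Thus strengths increase strictly down the tree, and $T$ is a side of $\cP_\lambda$ whenever $\sigma(S)\le\lambda<\sigma(T)$. Each finite strength is $n^2$ times a fraction with denominator less than $n$, so distinct strengths differ by more than $1$. Hence $\lambda=\lceil\sigma(S)\rceil$ works.
\end{proof}

\section{Cut Hierarchy Algorithm}\label{sec:algorithm}

\subsection{Algorithm Framework}

The algorithm has one subroutine, which we analyze in Section~\ref{sec:interpolate}.

\begin{lemma}[Interpolate]\label{lem:interpolate}
Let $0\le a\le\lambda\le b$ be integers. Given $\cP_a$ and $\cP_b$, Algorithm~\ref{alg:interpolate} returns $\cP_\lambda$ using $|\cP_b|-|\cP_a|$ maximum flows. It spends $O(m)$ time to start and $O(m)$ further time per flow.
\end{lemma}

Multiply all weights by $n^2$, and let $W\le n^4C$ be the new total weight. The levels $\cP_0$ and $\cP_W$ are known, and we run \textsc{Bisect}$(0,W)$.

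\begin{algorithm}[ht]
\caption{\textsc{Bisect}$(a,b)$, where $\cP_a$ and $\cP_b$ are known}\label{alg:bisect}
\If{$b-a\ge2$ and $|\cP_b|>|\cP_a|$}{
  $\lambda\gets\lfloor(a+b)/2\rfloor$\;
  $\cP_\lambda\gets\textsc{Interpolate}(\cP_a,\cP_b,\lambda)$\;
  Run \textsc{Bisect}$(a,\lambda)$ and \textsc{Bisect}$(\lambda,b)$\;
}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:hierarchy}]
When the recursion stops at $[a,b]$, either no integer lies strictly between $a$ and $b$, or all levels in $[a,b]$ coincide. So every integer level equals one that the algorithm holds. By Lemma~\ref{lem:integer}, the sides of these partitions are exactly the hierarchy sets.

Intervals at depth $j$ have length at most $\lceil W/2^j\rceil$, so \textsc{Interpolate} is called at no more than $\lceil\log_2W\rceil$ depths. The intervals at one depth have disjoint interiors, and $|\cP_\lambda|$ rises monotonically from $1$ to $n$. Their costs $|\cP_b|-|\cP_a|$ therefore sum to at most $n-1$. This gives at most $(n-1)\lceil\log_2W\rceil$ flows in total. The networks have the stated size and capacities by Corollary~\ref{cor:rooted} below. Every call to \textsc{Interpolate} uses at least one flow, so the remaining time is $O(m)$ per flow.

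To build the tree, scan the computed partitions in order of $\lambda$, in $O(n)$ time each. The parent of a new side is the side of the preceding partition that contains it. Finally, assign each edge to the smallest hierarchy set containing both its ends, in $O(n)$ time per edge. The strength of a set in the input graph is the original weight assigned to it, divided by one less than its number of children. This gives the ideal loads.
\end{proof}

\subsection{The Flow Network}\label{sec:network}

For a weighted graph $H=(U,F)$, define a network $N(H,\lambda)$ on $U\cup\{s,t\}$ as follows. For each edge $e$, name its ends $u,v$ in either order, and add arcs $s\to u$ and $u\to v$, each of capacity $c_e$. For each vertex $u$, add an arc $u\to t$ of capacity $\lambda$.

\begin{fact}\label{fact:cut}
For $X\subseteq U$, the cut with source side $\{s\}\cup X$ has capacity $c(F)-c(F[X])+\lambda|X|$.
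\end{fact}

\begin{proof}
The path $s\to u\to v$ of an edge stays in the source side if $u,v\in X$, and otherwise leaves it exactly once. The arcs into $t$ contribute $\lambda|X|$.
\end{proof}

\begin{corollary}\label{cor:rooted}
Given $v\in U$, one maximum flow finds an inclusion-minimal maximizer of $f$ over the sets containing $v$. The network has $|U|+1$ nodes and $O(|U|+|F|)$ arcs, and each capacity is $\lambda$ or an edge weight.
\end{corollary}

\begin{proof}
Identify $v$ with $s$ in $N(H,\lambda)$. The cuts now correspond to the sets $X\ni v$, and have capacity $c(F)+\lambda-f(X)$. Take the minimum cut with the smallest source side.
\end{proof}

\subsection{The \textsc{Interpolate} Subroutine}\label{sec:interpolate}

Algorithm~\ref{alg:interpolate} maintains a contraction $H$ of $G$, in which some vertices are marked. Excess is measured in the current graph $H$, with parameter $\lambda$.

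\begin{algorithm}[ht]
\caption{\textsc{Interpolate}$(\cP_a,\cP_b,\lambda)$}\label{alg:interpolate}
$H\gets G/\cP_b$\;
Inside each side of $\cP_a$, mark one vertex of $H$\;
\While{$H$ has an unmarked vertex $v$}{
  Let $M$ be the set of marked vertices\;
  Find an inclusion-minimal maximizer $S$ of $f$ subject to $v\in S\subseteq M\cup\{v\}$\;
  Contract $S$ (possibly just $\{v\}$) and mark the resulting vertex\;
}
\Return the partition of $V$ formed by the vertices of $H$\;
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:interpolate}]
At first $|\cP_b|-|\cP_a|$ vertices are unmarked, and each iteration lowers this number by one. An iteration takes one flow and $O(m)$ further time, by Corollary~\ref{cor:rooted} applied to $H[M\cup\{v\}]$. For correctness, we maintain two invariants.
\begin{enumerate}
\item[(A)] Every vertex of $H$ lies inside a side of $\cP_\lambda$.
\item[(B)] No set of marked vertices has positive excess.
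\end{enumerate}
Initially, (A) holds because $\cP_b$ refines $\cP_\lambda$. Any $k$ marked vertices lie in $k$ different sides of $\cP_a$. By Lemma~\ref{lem:sparse}, the weight between them is at most $a(k-1)\le\lambda(k-1)$. So (B) holds too.

\emph{An iteration preserves (A).} The sides of $\cP_\lambda$ divide $S$ into nonempty groups $S_1,\dots,S_k$, where $v\in S_1$. By Lemma~\ref{lem:sparse}, the weight between the groups is at most $\lambda(k-1)$. By (B), $f(S_i)\le0$ for $i\ge2$. Hence~\eqref{eq:groups} gives $f(S)\le f(S_1)$, and the choice of $S$ forces $S=S_1$.

\emph{An iteration preserves (B).} Marked sets that avoid the new vertex are unchanged. Any other marked set arises by contracting $S$ in some $X$ with $S\subseteq X\subseteq M\cup\{v\}$. The contraction removes weight $c(E_H[S])$ and $|S|-1$ vertices. So the new excess is $f(X)-f(S)$, which is at most $0$ by the choice of $S$.

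At the end, all vertices are marked, so $H$ is $\lambda$-sparse by (B). By Lemma~\ref{lem:sparse}, $\cP_\lambda$ refines the output. By (A), the output refines $\cP_\lambda$. Thus they are equal.
\end{proof}

\section{Arboricity Algorithm}\label{sec:arboricity}

Nash-Williams~\cite{NW64} proved that the edges of a loopless multigraph can be partitioned into $\lambda$ forests if and only if every nonempty vertex set $X$ spans at most $\lambda(|X|-1)$ edges. Read the weights of $G$ as multiplicities. Then its arboricity is the least integer $\lambda$ for which $G$ is $\lambda$-sparse. Algorithm~\ref{alg:test} tests this condition with the network of Section~\ref{sec:network}. Here the \emph{global minimum cut} of a digraph is the least capacity leaving a nonempty proper subset of its nodes.

\begin{algorithm}[ht]
\caption{\textsc{Is-Sparse}$(G,\lambda)$}\label{alg:test}
Compute a maximum flow in $N(G,\lambda)$\;
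\lIf{its value is less than $c(E)$}{\Return false}
Let $R$ be the residual network with $s$ deleted\;
Add to $R$ an arc $t\to v$ of capacity $\lambda$ for every $v\in V$\;
\Return whether the global minimum cut of $R$ is at least $\lambda$\;
\end{algorithm}

\begin{lemma}\label{lem:test}
Algorithm~\ref{alg:test} returns true if and only if $G$ is $\lambda$-sparse.
\end{lemma}

\begin{proof}
If the flow value is less than $c(E)$, then Fact~\ref{fact:cut}, applied to a minimum cut, gives a set $X$ with $c(E[X])>\lambda|X|$. This set is nonempty and has positive excess.

Otherwise the value is $c(E)$, and all arcs out of $s$ are saturated. For nonempty $X\subseteq V$, the capacity leaving $X$ in $R$ is then the residual capacity of the cut $\{s\}\cup X$. By Fact~\ref{fact:cut}, this is
\[
\lambda|X|-c(E[X])=\lambda-f(X).
\]
Every other nonempty proper set of nodes contains $t$ and omits some $v\in V$, so capacity at least $\lambda$ leaves it. Thus the global minimum cut is at least $\lambda$ exactly when no set has positive excess.
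\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arboricity}]
Binary search with Lemma~\ref{lem:test} for the least $\lambda\in\{1,\dots,c(E)\}$ such that $G$ is $\lambda$-sparse. Since $c(E)\le n^2C$, this takes $O(\log(nC))$ tests. Each test uses one maximum flow, at most one global minimum cut, and $O(m)$ further time. Both digraphs have at most $n+2$ nodes, $O(m)$ arcs and integer capacities $O(n^2C)$.
\end{proof}

\section{Closing Remarks}

Both theorems come from one notion and one network. The arboricity is the least integer $\lambda$ for which $G$ is $\lambda$-sparse, and level $\lambda$ of the hierarchy is the finest partition with a $\lambda$-sparse quotient. The number of flows in Lemma~\ref{lem:interpolate} does not depend on the weights, so the factor $\log(nC)$ in Theorem~\ref{thm:hierarchy} is due only to the choice of $\lambda$. We do not know an equally simple choice that gives $\tO(n)$ flows for all weights.

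\end{document}
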